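# A short proof of the syzygy characterization of Burch rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao, Kobayashi and Takahashi proved that a local ring which is not a field is a Burch ring of depth zero if and only if its residue field $k$ is a direct summand of the second syzygy $\Omega^2k$. We prove both implications with one chain of equivalences and no case distinction. The key observation is that if all rows but one of an alternating matrix have entries in an ideal, then so does the remaining row. The method also gives the exact number of copies of $k$ that split off $\Omega^2k$.

## 1. The theorem and earlier proofs

Rings are commutative and noetherian, modules are finitely generated, and syzygies are taken in minimal free resolutions.

Following [DKT], an ideal $I$ of a local ring $(S,\mathfrak n)$ is *Burch* if $\mathfrak n(I:\mathfrak n)\ne\mathfrak nI$. A local ring $R$ is a *Burch ring of depth zero* if its completion $\widehat R$ is isomorphic to $S/I$ for some regular local ring $S$ and some Burch ideal $I$. The depth is then automatically zero, because $(I:\mathfrak n)\ne I$.

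**Theorem** (Dao–Kobayashi–Takahashi [DKT, Theorem 4.1]). *Let $(R,\mathfrak m,k)$ be a local ring that is not a field. Suppose that $R$ or $\widehat R$ is isomorphic to $S/I$, where $(S,\mathfrak n)$ is a regular local ring. Then*
$$I\text{ is Burch}\iff k\text{ is a direct summand of }\Omega_R^2k .$$
*In particular, $R$ is a Burch ring of depth zero if and only if $k$ is a direct summand of $\Omega^2_Rk$.*

By Cohen's structure theorem, $\widehat R$ always has such a presentation. We do not assume that $I\subseteq\mathfrak n^2$, that $R$ is artinian, or that $R$ contains a field.

### Earlier proofs

The shortest proof I can assemble from the literature has four parts.

1. **Independence of the presentation.** This permits the assumption $I\subseteq\mathfrak n^2$. It is proved in [DKT, §2] using an invariant of Choi [C], and in [DE, Theorem 2.3] by dominating two presentations by a third.

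2. **The forward implication.** In [DKT, §3] this comes from a generalization of a lemma of Kustin and Vraciu [KV, Lemma 4.1]. Dao and Eisenbud [DE] give a short direct proof of that lemma.

3. **The converse when $\operatorname{Soc}R\not\subseteq\mathfrak m^2$.** In [DKT] the ring is decomposed as a fibre product, and Choi's invariant of a fibre product is computed from Koszul homology and Betti numbers. A shorter argument for this case, using the order valuation of $S$, appears in [ADDNT, §2].

4. **The converse when $\operatorname{Soc}R\subseteq\mathfrak m^2$.** In [DKT, §4] the snake lemma gives an exact sequence $\Omega_S^2k\to\Omega_R^2k\to I/\mathfrak nI\to0$. Socle elements are lifted to $\Omega^2_Sk$. The proof then applies the containment $\Omega_S^2k\cap\mathfrak n^2S^e\subseteq\mathfrak n\Omega_S^2k$, where $e=\dim S$.

### What is new

The proof below replaces all four parts by one elementary lemma about the ring $R$ itself, together with the Koszul presentation of $\mathfrak n$.

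The lemma is a relative of the containment in part 4. That containment requires *every* coordinate of a relation to lie in $\mathfrak n^2$, which is why part 3 was needed. We test one basis vector at a time, so that all coordinates but one are zero, and skew-symmetry takes care of the last one. To my knowledge this argument is new, as is the general multiplicity formula in §3.

Besides Cohen's theorem and the faithful flatness of completion, we use one textbook fact:

> **(K)** If $y_1,\dots,y_d$ minimally generate the maximal ideal of a regular local ring $S$, then the kernel of the map $S^d\to S$, $\varepsilon_i\mapsto y_i$, is generated by the Koszul relations $y_j\varepsilon_i-y_i\varepsilon_j$.

This holds because the $y_i$ form a regular sequence; see [BH, Proposition 2.2.5 and Corollary 1.6.14]. No result of [DKT] or its successors is used.

## 2. The proof

Let $x_1,\dots,x_e$ minimally generate $\mathfrak m$, and let $x$ be the column vector with these entries. Let $F=R^e$, with basis $\varepsilon_1,\dots,\varepsilon_e$, and put
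$$Z=\Omega_R^2k=\Big\{z\in F:\sum_i z_ix_i=0\Big\},\qquad b_{ij}=x_j\varepsilon_i-x_i\varepsilon_j,\qquad B=\sum_{i<j}Rb_{ij}.$$
Then $B\subseteq Z\subseteq\mathfrak mF$, the second inclusion by minimality of the $x_i$. The elements of $B$ are the vectors
$$Ax=\sum_{p<q}A_{pq}b_{pq},$$
where $A$ is an alternating $e\times e$ matrix over $R$, meaning that $A_{pp}=0$ and $A_{qp}=-A_{pq}$.

**Lemma.** *For $a\in R$, one has $aF\subseteq B$ if and only if $aF\subseteq\mathfrak mZ$.*

*Proof.* For $z\in Z$ we have $x_jz=\sum_iz_ib_{ij}$. Hence $\mathfrak mZ\subseteq B$, which gives "if".

Conversely, suppose that $a\varepsilon_i=Ax$ with $A$ alternating. For $j\ne i$ the $j$th coordinate of $Ax$ is zero, so the $j$th row of $A$ lies in $Z$ and has entries in $\mathfrak m$. Since $A_{ii}=0$ and $A_{ij}=-A_{ji}$, the $i$th row also has entries in $\mathfrak m$. Thus $a\varepsilon_i\in\mathfrak mB\subseteq\mathfrak mZ$. ∎

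*Proof of the Theorem.* Put $\sigma=\operatorname{Soc}R$. Since $R$ is not a field, $\sigma\subseteq\mathfrak m$. Since $\sigma F=\operatorname{Soc}F$ lies in $Z$, we have $\operatorname{Soc}Z=\sigma F$.

A module $M$ has $k$ as a direct summand exactly when some composite $k\to M\to k$ is nonzero, that is, when $\operatorname{Soc}M\not\subseteq\mathfrak mM$. Therefore
$$k\text{ is a direct summand of }Z\iff\sigma F\not\subseteq\mathfrak mZ.\tag{1}$$
By faithful flatness, the right side is unaffected by completion. So we may assume $R=S/I$.

Lift $x_1,\dots,x_e$ to $y_1,\dots,y_e\in\mathfrak n$. These lifts are linearly independent modulo $\mathfrak n^2$, and $\mathfrak n=(y_1,\dots,y_e)+I$. Hence they extend to a minimal generating set of $\mathfrak n$ by elements $y_{e+1},\dots,y_d\in I$.

Reduce the presentation (K) of $\mathfrak n$ modulo $I$. The relation indexed by $i<j$ becomes $b_{ij}$ if $j\le e$, becomes $-x_i\varepsilon_j$ if $i\le e<j$, and vanishes if $e<i$. Thus
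$$\mathfrak n/\mathfrak nI\;\cong\;F/B\,\oplus\,k^{d-e}\tag{2}$$
as $R$-modules. Multiplying by $\sigma=(I:\mathfrak n)/I$, which kills $k$, gives
$$\mathfrak n(I:\mathfrak n)/\mathfrak nI\;\cong\;\sigma\cdot(F/B).\tag{3}$$
Now (3), the Lemma and (1) give, in turn,
$$I\text{ is Burch}\iff\sigma F\not\subseteq B\iff\sigma F\not\subseteq\mathfrak mZ\iff k\text{ is a direct summand of }\Omega_R^2k.\qquad∎$$

The last condition does not involve $S$. Independence of the presentation is therefore a consequence of the proof.

## 3. Two complements

Neither complement is needed for the Theorem.

### Ambient rings that are not regular

The introduction of the arXiv version of [DKT] restates Theorem 4.1, as Theorem 1.2, for an ideal $I\ne\mathfrak n$ of an *arbitrary* local ring $(S,\mathfrak n)$.

The forward implication holds in that generality, by the same proof. The Koszul relations are still relations on the $y_i$, so in place of (2) there is a surjection $F/B\oplus k^{d-e}\to\mathfrak n/\mathfrak nI$. If $I$ is Burch, then $\sigma$ does not kill the target, so $\sigma F\not\subseteq B$. By the Lemma and (1), $k$ is a direct summand of $\Omega^2_{S/I}k$.

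The converse fails for general $S$. Take $S=k[u,v]/(u,v)^2$ and $I=(v)$. Then $\mathfrak n(I:\mathfrak n)=0=\mathfrak nI$, so $I$ is not Burch. But $S/I\cong k[u]/(u^2)$, and over this ring $\Omega^2k\cong k$. So the converse must be read with $S$ regular, as it is in [DKT, Theorem 4.1].

### The number of summands

Asgharzadeh, DeBellevue, Dey, Nasseh and Takahashi ask how many copies of $k$ split off $\Omega^nM$ over a Burch ring of depth zero, for example when $M=k$ [ADDNT, §3]. The following answers the case $M=k$, $n=2$. In embedding dimension two, the decomposition of $\Omega^2k$ is studied in detail in [CDEKPU].

**Proposition.** *In the setting of the Theorem, let $s=\dim_k(\operatorname{Soc}R+\mathfrak m^2)/\mathfrak m^2$. The largest $t$ such that $k^t$ is a direct summand of $\Omega^2_Rk$ is*
$$t=\dim_k\frac{\mathfrak n(I:\mathfrak n)}{\mathfrak nI}+\binom s2 .$$

*Proof.* A subspace of $\operatorname{Soc}Z=\sigma F$ is a direct summand of $Z$ exactly when it injects into $Z/\mathfrak mZ$. Hence $t=\dim_k\sigma F/(\sigma F\cap\mathfrak mZ)$. Both this number and $s$ are unchanged by completion, so we may assume $R=S/I$.

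Since $\mathfrak mZ\subseteq B$, we have
$$t=\dim_k\frac{\sigma F}{\sigma F\cap B}+\dim_kV,\qquad\text{where}\quad V=\frac{\sigma F\cap B}{\sigma F\cap\mathfrak mZ}.$$
By (3), the first term is $\dim_k\mathfrak n(I:\mathfrak n)/\mathfrak nI$.

Choose the generators of $\mathfrak m$ so that $x_1,\dots,x_s\in\sigma$. Then $\sigma\subseteq(x_1,\dots,x_s)+\mathfrak m^2$. The elements $b_{pq}$ with $p<q\le s$ lie in $\sigma F\cap B$. We show that their classes form a basis of $V$.

They are independent in $V$ because they are linearly independent in $\mathfrak mF/\mathfrak m^2F$, and $\mathfrak mZ\subseteq\mathfrak m^2F$.

To see that they span, let $Ax\in\sigma F$ with $A$ alternating. Each coordinate $\sum_qA_{pq}x_q$ lies in $(x_1,\dots,x_s)+\mathfrak m^2$, so $A_{pq}\in\mathfrak m$ whenever $q>s$. Therefore
$$Ax-\sum_{p<q\le s}A_{pq}b_{pq}\in\sigma F\cap\mathfrak mZ.$$
Thus $\dim_kV=\binom s2$. ∎

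For example, when $I=\mathfrak n^2$ the formula gives $t=\binom{e+1}2+\binom e2=e^2$. This agrees with $\Omega^2_Rk=\mathfrak mF\cong k^{e^2}$.
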